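\documentclass[12pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{problem}[theorem]{Problem}
\newcommand{\E}{\mathbb E}
\newcommand{\Prob}{\mathbb P}
\newcommand{\cH}{\mathcal H}
\newcommand{\cN}{\mathcal N}
\newcommand{\be}{\mathbf e}

\begin{document}

\title{The Tutte polynomial per vertex\\ of locally tree-like graphs}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We prove that $T_G(x,y)^{1/|V(G)|}$ converges, for all $x>0$ and $y\ge0$,
along every locally tree-like sequence of graphs with bounded degrees and
minimum degree at least 3. For bridgeless graphs the same holds when $x=0<y$.
This answers a question of Bencs and Csikv\'ari on regular graphs of large
girth, for which we compute the limit in all the remaining cases. In the
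ferromagnetic Potts regime $y>1$, $(x-1)(y-1)\ge1$, we prove convergence along
every locally convergent sequence of bounded-degree graphs, tree-like or not.
\end{abstract}

\noindent{\bf Mathematics Subject Classification (MSC 2020) codes:}
05C31 (Primary); 05C30, 05C80, 60K35, 82B20 (Secondary).

\medskip
\noindent{\bf Abbreviated title:} Tutte polynomial of locally tree-like graphs

\section{Introduction}

The Tutte polynomial of a graph $G=(V,E)$ is
\[
T_G(x,y)\;=\;\sum_{A\subseteq E}(x-1)^{k(A)-k(E)}\,(y-1)^{|A|+k(A)-|V|},
\]
where $k(A)$ counts the components of $(V,A)$. Its coefficients are
nonnegative, and its values in the quadrant $x,y\ge0$ count spanning trees,
forests, connected spanning subgraphs, acyclic orientations and strongly
connected orientations. In the variables
\begin{equation}\label{qv}
q=(x-1)(y-1),\qquad v=y-1,
\end{equation}
which we use throughout, it is essentially the partition function of the
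$q$-state Potts model. Combinatorialists and physicists therefore share an
interest in whether its exponential growth rate is determined by the local
structure of $G$.

Let $(G_j)$ be a sequence of finite simple graphs of maximum degree at most
$\Delta$. We write $n$ and $m$ for the numbers of vertices and edges of the
graph under discussion. The sequence is {\em locally convergent} \cite{BS} if,
for each $r$, the law of the ball of radius $r$ about a uniform random vertex
converges. It is {\em locally tree-like} if, in addition, that ball is a tree
with probability tending to 1; the limit is then a random rooted tree. The
basic example is a sequence of $d$-regular graphs whose girth tends to
infinity. We are concerned with the limit
\begin{equation}\label{limit}
t(x,y)\;=\;\lim_{j\to\infty}T_{G_j}(x,y)^{1/n}.
\end{equation}

McKay \cite{McKay} computed $t(1,1)$ for regular graphs of large girth, and
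Lyons \cite{Lyons} showed that $t(1,1)$ exists for all locally convergent
sequences of connected graphs. McKay's point was later enlarged to a strip:

\begin{theorem}[Bencs and Csikv\'ari \cite{BC}]\label{thmBC}
For $d$-regular graphs with girth tending to infinity, $d\ge3$, and for
$x\ge1$ and $0\le y\le1$,
\begin{equation}\label{strip}
t(x,y)=\begin{cases}
(d-1)^{d-1}\,[(d-1)^2-x]^{1-d/2}&\text{if }x\le d-1,\\[1mm]
x^{d/2}\,(x-1)^{1-d/2}&\text{if }x\ge d-1.
\end{cases}
\end{equation}
\end{theorem}

For $y>1$, Dembo and Montanari \cite{DM} treated the Ising model $q=2$. Dembo,
Montanari and Sun \cite{DMS} took up the Potts model on locally tree-like
graphs and proved convergence in part of the parameter space. For regular
graphs, the cases of integer $q$ with even degree \cite{DMSS} and of large $q$
on random graphs \cite{HJP} were followed by:

\begin{theorem}[Bencs, Borb\'enyi and Csikv\'ari \cite{BBC}]\label{thmBBC}
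For $d$-regular graphs with girth tending to infinity, the limit \eqref{limit}
exists whenever $y>1$ and $q\ge2$.
\end{theorem}

\noindent
That proof reduces the problem to an Ising model in a constant field. For
irregular graphs the field depends on the degree and can take both signs
\cite{CH}, which obstructs the argument. For graphs that are not tree-like,
the general methods \cite{AH,BCKL,CF} need weak interactions or a zero-free
region, and so do not reach across a first-order phase transition.

Theorems~\ref{thmBC} and~\ref{thmBBC} say nothing about the strip $0\le x<1$,
where the sum defining $T_G$ has terms of both signs. They also omit the
region $y>1$, $0\le q<2$. The following question was raised for regular graphs
in \cite{BC} (see also \cite{BBC}), and for the Potts model it goes back to
\cite{DMS}.

\begin{problem}\label{prob}
Does the limit \eqref{limit} exist throughout the positive quadrant for
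regular graphs of large girth? Does it exist for other locally tree-like
sequences?
\end{problem}

Our main result answers both parts.

\begin{theorem}\label{main}
Let $(G_j)$ be a locally tree-like sequence with all degrees in $[3,\Delta]$.
Then the limit \eqref{limit} exists for all $x>0$ and $y\ge0$. If the graphs
are bridgeless, it also exists for $x=0$ and $y>0$.
\end{theorem}

\noindent
The restrictions cannot simply be dropped. We have $T_G(0,0)=0$ if $G$ has an
edge, and $T_G(0,y)=0$ if $G$ has a bridge. Long paths and long cycles have
the same local limit, but for $0<x<1$ they give $t=x$ and $t=1$ respectively.

Our approach comes from the work of Royle and Sokal \cite{RS} on chromatic
roots. They reduce a series-parallel graph to a single edge carrying an
{\em effective weight}, and they control that weight by confining it to nested
regions that are respected by series and parallel connection. Their extremal
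examples are the {\em leaf-joined trees}, in which all leaves of a tree are
identified. The method never asks the weights to be probabilities, so it is
well suited to the region $x<1$.

A graph of large girth is far from series-parallel. We show, however, that a
sparse random set of its vertices can be identified at negligible cost, and
that afterwards the graph seen from a typical edge is a positive mixture of
trees joined to a single hub. These are series-parallel. For $q\le2$ their
effective weights are trapped in nested intervals, which shrink to the
effective weight of the infinite leaf-joined tree. This yields a formula for
the limit (Theorem~\ref{integral}), which for regular graphs becomes:

\begin{theorem}\label{regular}
In Theorem~\ref{main}, suppose that the graphs are $d$-regular.
\begin{itemize}
\item[(a)] If $y\le1$, then \eqref{strip} holds, also for $x<1$.
\item[(b)] If $y>1$ and $q\le2$, then
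\begin{equation}\label{closed}
t(x,y)=\frac{(q+v+U)^{d-1}}{v\,[(q+U)^2+v(q+2U+U^2)]^{d/2-1}},
\end{equation}
where $U$ is the largest nonnegative solution of
\begin{equation}\label{fixed}
1+U=\Bigl(1+\frac{vU}{q+v+U}\Bigr)^{d-1}.
\end{equation}
\end{itemize}
\end{theorem}

\noindent
For instance, the number of strongly connected orientations of a connected
bridgeless $d$-regular graph of large girth grows at the rate
$t(0,2)=2^{d/2}(1-2^{1-d})$ per vertex.

For $q>2$ the recursion for the effective weight can have several stable fixed
points, and the intervals no longer shrink. Here we use a second argument,
which turns out not to need trees at all:

\begin{theorem}\label{ferro}
Let $y>1$ and $q\ge1$. Then the limit \eqref{limit} exists for every locally
convergent sequence of graphs of bounded degree.
\end{theorem}

\noindent
In particular, the free energy of the zero-field ferromagnetic Potts model
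depends only on the local limit, for every $q$ and every temperature. We do
not obtain a closed formula for irregular graphs when $q>2$, and we leave open
whether Theorem~\ref{ferro} extends to $q<1$.

\bigskip

Section~\ref{sec2} collects the properties of the multivariate Tutte
polynomial that we need. Section~\ref{sec3} bounds the effective weights of
trees, and Section~\ref{sec4} introduces the random identification of
vertices. These are combined in Section~\ref{sec5} to treat $y>1$, $q\le2$.
Section~\ref{sec6} deals with $y\le1$ and with $x=0$. Section~\ref{sec7},
which can be read independently, proves Theorem~\ref{ferro} and thereby
completes the proof of Theorem~\ref{main}.

\section{The multivariate Tutte polynomial}\label{sec2}

In this section we recall the reduction rules (Section~\ref{sec21}), establish
some inequalities (Section~\ref{sec22}), and show how to sum out a set of
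edges using only nonnegative coefficients (Section~\ref{sec23}). Graphs named
$H$ may have loops and multiple edges.

\subsection{Definition and reduction rules}\label{sec21}

For a graph $H$ with edge weights $v_e$, put
\[
W_H\;=\;\sum_{A\subseteq E(H)}q^{k(A)-1}\prod_{e\in A}v_e .
\]
Unless we say otherwise, every weight equals $v$. Then, for connected $H$,
\begin{equation}\label{WT}
W_H=v^{|V(H)|-1}\,T_H(x,y).
\end{equation}
With the convention that contracting a loop deletes it,
\begin{equation}\label{delcon}
W_H=W_{H\setminus e}+v_eW_{H/e},
\qquad\text{and}\qquad W_{H\setminus e}=qW_{H/e}\ \text{ if $e$ is a bridge.}
\end{equation}
Hence $J_e(H):=W_{H/e}/W_H$ is the logarithmic derivative of $W_H$ with
respect to $v_e$.

If $H$ consists of two graphs glued at one vertex, $W_H$ is the product of
their polynomials. Two parallel edges of weights $v_1,v_2$ may be replaced by
one edge of weight $(1+v_1)(1+v_2)-1$. Two edges in series may be replaced by
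one of weight $v_1v_2/(q+v_1+v_2)$, at the cost of a prefactor $q+v_1+v_2$,
provided that this is nonzero. See \cite[Section~2]{RS}.

\subsection{Positivity}\label{sec22}

From here to the end of Section~\ref{sec5} we assume that
\begin{equation}\label{regime}
q\le2,\qquad v>0,\qquad q+v>0 .
\end{equation}
Since $q+v=xv$, this is the region $x>0$, $y>1$, $q\le2$. Call $H$
{\em admissible} if $q>0$ or $H$ is connected. Sign arguments like the next
one were developed by Jackson and Sokal \cite{JS}.

\begin{lemma}\label{pos}
Let $H$ be admissible.
\begin{itemize}
\item[(a)] $W_H>0$.
\item[(b)] If $H'$ arises from $H$ by identifying two vertices, then
$W_{H'}\ge W_H/2$.
\item[(c)] For every edge $e$, we have $\min(v,q+v)\le 1/J_e(H)\le v+2$.
\end{itemize}
\end{lemma}

\begin{proof}
Fix vertices $a,b$. Let $\alpha_H$ be the sum of $q^{k(A)-2}v^{|A|}$ over the
sets $A$ that do not connect $a$ to $b$ (so $\alpha_H=0$ if $a=b$), and let
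$\beta_H$ be the sum of $q^{k(A)-1}v^{|A|}$ over those that do. Then
$W_H=q\alpha_H+\beta_H$, and identifying $a$ with $b$ gives
$W_{H'}=\alpha_H+\beta_H$. For $0<q\le2$, parts (a) and (b) follow at once.

For $q\le0$ we prove by induction on the number of edges that $W_H>0$ and
$\alpha_H\ge0$. Both quantities obey the first identity in \eqref{delcon}, and
if $e$ is not a bridge then $H\setminus e$ and $H/e$ are connected. So we may
assume that $H$ is a tree, say with $i$ edges and with $a,b$ at distance
$\ell$. Then $W_H=(q+v)^i>0$ and
\[
\alpha_H=(q+v)^{i-\ell}\,\frac{(q+v)^\ell-v^\ell}{q}\ \ge\ 0,
\]
the quotient being read as a polynomial in $q$. Finally,
$W_{H'}-W_H=(1-q)\alpha_H\ge0$.

For (c), the ratio $1/J_e(H)$ equals $q+v$ for a bridge and $1+v$ for a loop.
For any other edge it equals $v+W_{H\setminus e}/W_{H/e}$, and (a) and (b)
apply to $H\setminus e$.
\end{proof}

\subsection{Summing out the edges outside a given set}\label{sec23}

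Fix $B\subseteq E(H)$ and an ordering of $E(H)\setminus B$. For
$A\subseteq E(H)\setminus B$, let $H_A$ be obtained by contracting $A$ and
deleting the other edges outside $B$.

\begin{lemma}\label{expand}
For admissible $H$ there are numbers $\lambda_H(A)\ge0$, vanishing unless
$H_A$ is admissible, such that
\begin{equation}\label{mixture}
W_H=\sum_{A\subseteq E(H)\setminus B}\lambda_H(A)\,W_{H_A}
\end{equation}
identically in the weights of the edges of $B$. They can be chosen so that
$\lambda_{H'}(A)\ge\lambda_H(A)$ whenever $H'$ arises from $H$ by identifying
vertices.
\end{lemma}

\begin{proof}
For $q>0$ take $\lambda_H(A)=v^{|A|}$. For $q\le0$, go through the edges
outside $B$ in order, contracting those in $A$ and deleting the others. An
edge that is currently a bridge receives the factor $q+v$ if it lies in $A$,
and $0$ if not. Any other edge receives the factor $v$ if it lies in $A$, and
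$1$ if not. Let $\lambda_H(A)$ be the product of these factors. Then
\eqref{mixture} follows from \eqref{delcon}. If $\lambda_H(A)>0$, no bridge
was deleted, so $H_A$ is connected. Identifying vertices creates no new bridge
at any stage, and $q+v\le v$, so it does not decrease any factor.
\end{proof}

\section{Effective weights of leaf-joined trees}\label{sec3}

\subsection{The recursion}

Take a finite rooted tree and a set $P$ of its vertices, which we call
{\em pinned}. Add a new vertex, the {\em hub}, and identify every pinned
vertex with it. Series and parallel reduction replace the subtree at an
unpinned vertex $u$ by a single edge from $u$ to the hub, with some effective
weight $U_u$. In the variable $h=\log(1+U)$ parallel connection is addition,
and series connection with an edge of weight $v$ is the map
\[
f(h)=\log\Bigl(1+\frac{vU}{q+v+U}\Bigr)
    =\log\frac{q-1+(1+v)e^h}{q-1+v+e^h},\qquad f(\infty)=\log(1+v).
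\]
Accordingly we define $h_u\in[0,\infty]$ by
\begin{equation}\label{rec}
h_u=\infty\ \text{ if }u\in P,\qquad\quad
h_u=\sum_{c\text{ child of }u}f(h_c)\ \text{ otherwise.}
\end{equation}

\begin{lemma}\label{concave}
On $[0,\infty)$ the function $f$ is increasing and strictly concave, with
$f(0)=0$ and $f'(0)=1/x$.
\end{lemma}

\begin{proof}
We have
\[
f'(h)=\frac{v(q+v)}{e^{-h}\,[q-1+(1+v)e^h]\,[q-1+v+e^h]}\ >\ 0 .
\]
The derivative of the denominator is $(1+v)e^h-(q-1)(q-1+v)e^{-h}$, so it is
enough to check that $(q-1)(q-1+v)\le1+v$. This is clear for $1\le q\le2$. For
$q<1$, either the product is nonpositive or both factors are negative. In the
latter case $q+v>0$ gives $|q-1|<1+v$ and $|q-1+v|<1$.
\end{proof}

\noindent
In particular, every $h_u$ increases with $P$. The special role of $q\le2$ for
such recursions is familiar from H\"aggstr\"om's work \cite{Hag} on the
random-cluster model.

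Writing $U=e^h-1$ and $U'=e^{h'}-1$, put
\[
\Gamma(h,h')=\frac{q+U+U'+UU'}{(q+U)(q+U')+v\,(q+U+U'+UU')} .
\]

\begin{lemma}\label{edge}
Let $e=ab$ be an edge of a finite tree with $a,b\notin P$, and root the two
sides of $e$ at $a$ and $b$. Let $H$ be obtained by identifying $P$ with a
hub, possibly adding some isolated vertices. If $W_H\ne0$, then
$J_e(H)=\Gamma(h_a,h_b)$.
\end{lemma}

\begin{proof}
Join each unpinned vertex to the hub by an edge of weight 0, and reduce from
the leaves inwards. The subtree below a pinned vertex meets the rest of the
graph only in the hub, so it contributes a prefactor. Each series reduction
contributes a prefactor $q+v+U_c>0$. We arrive at a triangle with weights
$v_e,U_a,U_b$. Hence $W_H$ is a constant, independent of $v_e$, times
$(q+U_a)(q+U_b)+v_e(q+U_a+U_b+U_aU_b)$.
\end{proof}

\subsection{Trapping the effective weight}

Consider a rooted tree in which every vertex has between 2 and $\Delta$
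children, at least down to the depths that occur below. For $r\ge1$, let
$h^{(r)}$ be the value at the root when exactly the vertices at depth $r$ are
pinned. This is the effective weight of a leaf-joined tree. The sequence
$h^{(r)}$ is nonincreasing, and for an infinite tree we call its limit $h^*$.

\begin{lemma}\label{interval}
There is a compact interval $I=[h_-,h_+]$, depending only on $q,v,\Delta$,
that contains every $h^{(r)}$ and is such that $\Gamma$ is continuous on a
neighbourhood of $I\times I$.
\end{lemma}

\begin{proof}
Take $h_+=\Delta\log(1+v)$. We choose $h_-\ge0$ with $h_-\le2f(h_-)$ and
$q+e^{h_-}-1>0$. The first condition propagates the lower bound through
\eqref{rec}, and the second makes the denominator of $\Gamma$ positive. If
$q>0$, take $h_-=0$. If $q=0$, then $f'(0)=1$ and any small $h_->0$ will do.
If $q<0$, then $f$ fixes $\log(1-q)$, and we take $h_-=2\log(1-q)$.
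\end{proof}

If no vertex at depth less than $r$ is pinned, the value at the root is at
most $h^{(r)}$. Sparse random pins supply a matching lower bound.

\begin{lemma}\label{lower}
Truncate the tree at depth $R$, and pin each vertex independently with
probability $\delta$. Then the value $h$ at the root satisfies
\[
\E\,(h^{(R)}-h)_+\;\le\;h_+(1-\delta)^R .
\]
\end{lemma}

\begin{proof}
Let $g_u$ be the value at $u$ when exactly the vertices at depth $R$ are
pinned. For $u$ at depth less than $R$ we have $0<g_u\le h_+$, and we put
$\theta_u=\min(1,h_u/g_u)$. If $u$ is pinned, then $\theta_u=1$. If $u$ is
unpinned and has depth less than $R-1$, concavity gives
$f(h_c)\ge\theta_cf(g_c)$ for each child $c$, and therefore
\[
1-\theta_u\;\le\;\sum_c\frac{f(g_c)}{g_u}\,(1-\theta_c).
\]
The coefficients are deterministic and sum to 1. Thus
$\E(1-\theta_u)\le(1-\delta)\max_c\E(1-\theta_c)$. At depth $R-1$ we have
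$\E(1-\theta_u)\le1-\delta$, and the claim follows.
\end{proof}

\section{Pinning a sparse set of vertices}\label{sec4}

In Sections~\ref{sec4}--\ref{sec6}, $G=(V,E)$ runs through a sequence as in
Theorem~\ref{main}. Choose a set $O$ containing one vertex of each component
of $G$. For $S\subseteq V\setminus O$, let $G_S$ be the connected graph
obtained by identifying all of $O\cup S$ to a hub, keeping every edge. Write
$W(S)=W_{G_S}$. The graphs $G_\varnothing$ and $G$ have the same cycle
matroid, so
\begin{equation}\label{Wempty}
W(\varnothing)=v^{n-|O|}\,T_G(x,y).
\end{equation}
For $\varepsilon>0$ put
\[
\Xi_\varepsilon=\sum_{S\subseteq V\setminus O}\varepsilon^{|S|}\,W(S),
\]
and let $S$ be random with law proportional to $\varepsilon^{|S|}W(S)$. The
parameter $\varepsilon$ plays the part of the small magnetic field in
\cite{DM}. For $q\le0$ a single identification can multiply $W$ by a huge
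factor, so the next lemma needs an argument.

\begin{lemma}\label{cheap}
We have $|O|=o(n)$, $\Xi_\varepsilon\ge W(\varnothing)$, and
\[
\lim_{\varepsilon\to0}\limsup_{j\to\infty}
\frac1n\log\frac{\Xi_\varepsilon}{W(\varnothing)}=0,\qquad
\lim_{\varepsilon\to0}\limsup_{j\to\infty}\frac{\E|S|}n=0 .
\]
\end{lemma}

\begin{proof}
Fix $\ell\ge1$, and let $N$ be a maximal set of vertices at pairwise distances
greater than $2\ell$. The balls of radius $\ell$ about these vertices are
disjoint. All but $o(n)$ of them are trees, and those have at least $2^\ell$
vertices. Hence $|O|\le|N|\le2^{-\ell}n+o(n)$. Since $\ell$ is arbitrary,
$|O|=o(n)$.

Every vertex is within distance $2\ell$ of $N$. So the points of $N$ in each
component can be joined up using, in total, at most $|N|$ paths of length at
most $4\ell+1$. Given $S$, join each vertex of $O\cup S$ to $N$ by a shortest
path. We obtain a forest $F$, with one tree in each component of $G$, whose
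vertex set $X\supseteq O\cup S$ satisfies
\[
|X|\le(6\ell+1)|N|+2\ell|S| .
\]
By Lemma~\ref{pos}(b), $W(S)\le2^{|X|}W(X\setminus O)$. The graph
$G_{X\setminus O}$ is $G_\varnothing/F$ with $|E(F)|$ loops added.
Lemma~\ref{pos}(c), applied to each edge of $F$ in turn, therefore gives
\[
W(S)\le C^{|X|}\,W(\varnothing),\qquad C=\frac{2(1+v)}{\min(v,q+v)} .
\]
Summing over $S$, we find
\[
\limsup_{j\to\infty}\frac1n\log\frac{\Xi_\varepsilon}{W(\varnothing)}
\;\le\;(6\ell+1)2^{-\ell}\log C+\varepsilon C^{2\ell}.
\]
Let $\varepsilon\to0$ and then $\ell\to\infty$. The last assertion follows
from
$2^{\E|S|}\le\E\,2^{|S|}=\Xi_{2\varepsilon}/\Xi_\varepsilon
\le\Xi_{2\varepsilon}/W(\varnothing)$.
\end{proof}

\section{The case $y>1$, $q\le2$}\label{sec5}

Let $(\mathbb T,o)$ be the limiting tree, and let $\bar d$ be the mean degree
of its root. For an edge $ab$, write $h^{(r)}_{a,b}$ and $h^*_{a,b}$ for the
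quantities of Section~\ref{sec3}, computed in the branch rooted at $a$ that
does not contain $b$. Put
\[
D(q,v)=\frac12\,\E\sum_{b\sim o}\Gamma(h^*_{o,b},h^*_{b,o}).
\]

\begin{theorem}\label{integral}
Under \eqref{regime} the limit \eqref{limit} exists, and
\[
\log t(x,y)=\Bigl(\frac{\bar d}2-1\Bigr)\log v
+\int_v^\infty\Bigl(\frac{\bar d}{2w}-D(q,w)\Bigr)\,dw .
\]
\end{theorem}

The main step is to compute a derivative, taken with $q$ held fixed.

\begin{proposition}\label{derivative}
Under \eqref{regime},
\[
\lim_{\varepsilon\to0}\limsup_{j\to\infty}
\Bigl|\frac1n\,\frac{\partial}{\partial v}\log\Xi_\varepsilon-D(q,v)\Bigr|=0 .
\]
\end{proposition}

\begin{proof}
We have $\partial_v\log\Xi_\varepsilon=\sum_e\E J_e(G_S)$. Fix positive
integers $r\le R$ and $L$. Call an edge $e=ab$ {\em good} if the vertices
within distance $R+L$ of $\{a,b\}$ induce a tree that avoids $O$. All but
$o(n)$ edges are good. For a good edge, let $V_R$ be the set of vertices
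within distance $R$ of $\{a,b\}$, and let $B$ be the edge set of the tree that
they induce.

\medskip\noindent{\em Step 1: a mixture.}
Apply Lemma~\ref{expand} to each $G_S$, with one fixed ordering of
$E\setminus B$. Give the pair $(S,A)$ a probability proportional to
\[
\varepsilon^{|S|}\,\lambda_{G_S}(A)\,W_{(G_S)_A}.
\]
By \eqref{mixture}, the marginal law of $S$ is the one defined in
Section~\ref{sec4}. Differentiating \eqref{mixture} in $v_e$ gives
\begin{equation}\label{Jmix}
\E J_e(G_S)=\E J_e\bigl((G_S)_A\bigr).
\end{equation}
By Lemmas~\ref{pos}(b) and~\ref{expand}, adding a vertex to $S$ multiplies the
weight of $(S,A)$ by at least $\varepsilon/2$. So each vertex of
$V\setminus O$ belongs to $S$ with probability at least
$\delta=\varepsilon/(2+\varepsilon)$, conditionally on $A$ and on the rest of
$S$. Consequently, given $A$, the set $S$ stochastically dominates a set of
independently chosen vertices of density $\delta$.

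\medskip\noindent{\em Step 2: the mixture is mostly series-parallel.}
Suppose that a component of $(V,A)$ contains two vertices of $V_R$. A path in
$A$ between them closes a cycle with $B$. Since $e$ is good, the component has
more than $L$ vertices. By Step~1, except on an event of probability at most
$2\Delta^R(1-\delta)^L$, every such component meets $O\cup S$.

Off that event, $(G_S)_A$ is the tree $(V_R,B)$ with a set $P$ identified to
the hub, possibly with some isolated vertices. Here $P\supseteq S\cap V_R$,
and every vertex of $P\setminus S$ is at distance exactly $R$. If moreover $S$
has no vertex within distance $r$ of $\{a,b\}$, then Lemma~\ref{edge} and
monotonicity give
\begin{equation}\label{trap}
J_e\bigl((G_S)_A\bigr)=\Gamma(h_a,h_b),\qquad
\underline h_a\le h_a\le h^{(r)}_{a,b},\qquad
\underline h_b\le h_b\le h^{(r)}_{b,a},
\end{equation}
where $\underline h$ is computed with the pinned set $S\cap V_R$. By Step~1
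and Lemma~\ref{lower},
\begin{equation}\label{under}
\E\,(h^{(R)}_{a,b}-\underline h_a)_+\le h_+(1-\delta)^R,
\end{equation}
and likewise at $b$.

\medskip\noindent{\em Step 3: choice of the parameters.}
Let $\eta>0$. By Lemma~\ref{interval} there is $\eta'>0$ such that $\Gamma$
changes by at most $\eta$ when each argument moves by at most $2\eta'$ from a
point of $I\times I$. Choose $r$ so large that replacing $h^*$ by $h^{(r)}$
changes $D(q,v)$ by at most $\eta$, and so that
$\E\sum_{b\sim o}(h^{(r)}_{o,b}-h^*_{o,b})\le\eta\eta'$. By
Lemma~\ref{cheap}, for all sufficiently small $\varepsilon$ the expected
number of edges within distance $r$ of $S$ is at most $\eta n+o(n)$. For such
an $\varepsilon$, choose $R\ge r$ with $h_+(1-\delta)^R\le\eta\eta'$, and then
$L$ with $2\Delta^R(1-\delta)^L\le\eta$.

Since $h^{(R)}\ge h^*$, local convergence and Markov's inequality show that
$h^{(r)}-h^{(R)}\le\eta'$ at both ends of all but $\eta n+o(n)$ edges. By
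\eqref{under}, for a good edge we have $\underline h\ge h^{(R)}-\eta'$ at both
ends with probability at least $1-2\eta$. When all these conditions hold,
\eqref{trap} gives
\[
\bigl|J_e\bigl((G_S)_A\bigr)-\Gamma(h^{(r)}_{a,b},h^{(r)}_{b,a})\bigr|\le\eta .
\]
In the remaining cases $J_e$ is bounded, by Lemma~\ref{pos}(c). Now sum
\eqref{Jmix} over $e$ and use local convergence once more. The upper limit in
the proposition is at most $\eta$ times a constant depending only on
$q,v,\Delta$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{integral}]
Fix $q$, and write $\varphi_j(v)=n^{-1}\log W(\varnothing)$. Let $v_1>v$. By
Lemma~\ref{pos}(c), the quantity inside the absolute value in
Proposition~\ref{derivative} is uniformly bounded on $[v,v_1]$. Integrate it,
and apply Fatou's lemma first as $j\to\infty$ and then as $\varepsilon\to0$.
Using Lemma~\ref{cheap} at the two endpoints, we get
\[
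\varphi_j(v_1)-\varphi_j(v)\;\longrightarrow\;\int_v^{v_1}D(q,w)\,dw .
\]
Lemma~\ref{pos}(c) also gives $\varphi_j'(w)=(m/n)\,w^{-1}+O(w^{-2})$ for
large $w$, uniformly in $j$. Moreover $W(\varnothing)$ is a monic polynomial
of degree $m$ in the edge weight. Hence
$\varphi_j(v_1)=(m/n)\log v_1+O(1/v_1)$, uniformly in $j$. Let $j\to\infty$
and then $v_1\to\infty$. Since $m/n\to\bar d/2$, the result follows from
\eqref{Wempty}.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{regular}(b) for $x>0$]
Here $h^*$ is the largest fixed point of $(d-1)f$, so $U=e^{h^*}-1$ is the
number defined by \eqref{fixed}. By Lemma~\ref{concave}, $U=0$ for
$x\ge d-1$. For $x<d-1$ the fixed point is positive and simple, hence smooth
in $v$, and it tends to 0 as $x\uparrow d-1$. For fixed $q$, therefore, $U$ is
a continuous function of $v$ that is smooth except at one point at most. Put
\begin{align*}
Z_1&=(q+v+U+vU)^d+(q-1)(q+v+U)^d,\\
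Z_2&=(q+U)^2+v(q+2U+U^2),
\end{align*}
and $\Phi=\log Z_1-\frac d2\log Z_2$. Regard $v$ and $U$ as independent
variables. At a solution of \eqref{fixed}, with $\kappa=(q+v+U)^{d-1}$, direct
calculation gives
\[
Z_1=\kappa Z_2,\qquad
\partial_UZ_1=\tfrac d2\,\kappa\,\partial_UZ_2,\qquad
\partial_vZ_1=d\,\kappa\,\partial_vZ_2 .
\]
Thus $\partial_U\Phi=0$, and the total derivative of $\Phi$ in $v$ is
$\frac d2\,\partial_vZ_2/Z_2=D(q,v)$.

For large $v$ the right side of \eqref{fixed} exceeds the left side at $U=v$,
so $U\ge v$. Inserting this in \eqref{fixed} gives $U/v\to\infty$, and then
$U/v^{d-1}\to1$. It follows that $\Phi-\frac d2\log v\to0$ as $v\to\infty$.
Theorem~\ref{integral} now says that $\log t=\Phi-\log v$, which is
\eqref{closed}.
\end{proof}

\section{The cases $y\le1$ and $x=0$}\label{sec6}

\subsection{The strip $0\le y\le1$}

Fix $x>0$. For $y>1$ we have $T_G(x,1)\le T_G(x,y)\le y^mT_G(x,1)$, and
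\eqref{regime} holds when $y$ is close to 1. So $t(x,1)$ exists and equals
$\lim_{y\downarrow1}t(x,y)$. The next lemma shows that $t(x,y)=t(x,1)$ for
$0\le y\le1$. For $x\ge1$ an estimate of this kind was obtained in \cite{BC},
also by ordering the edges at random.

\begin{lemma}\label{flat}
For $x>0$ we have $T_G(x,0)\ge e^{-o(n)}\,T_G(x,1)$.
\end{lemma}

\begin{proof}
We use Tutte's expansion \cite{Tutte}: for any ordering of the edges,
$T_G(x,y)=\sum_Fx^{i(F)}y^{j(F)}$, where $F$ runs over the maximal spanning
forests. Here $i(F)$ counts the edges of $F$ that come first in their
fundamental cocycles, and $j(F)$ counts the other edges that come first in
their fundamental cycles. We average over a uniformly random ordering.

Fix an integer $g\ge3$ and a forest $F$, and root each tree of $F$. Some
residue class modulo $g$ contains the depths of at most $n/g$ edges of $F$.
Let $K\subseteq F$ consist of these edges, together with all edges of $F$ that
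lie on a cycle of $G$ of length at most $2g$. Then $|K|\le n/g+o(n)$,
uniformly in $F$. A path in $F$ with at least $2g$ edges contains edges of
every depth modulo $g$. So $K$ meets every fundamental cycle.

With probability $\binom m{|K|}^{-1}$ the edges of $K$ precede all others. In
that event $j(F)=0$, and every edge of $K$ is counted by $i(F)$. The
contribution $i'$ of $F\setminus K$ to $i(F)$ depends only on the relative
order of $E\setminus K$, which is independent of the event. Hence
\[
\E\bigl[x^{i(F)}\mathbf 1_{j(F)=0}\bigr]
\ \ge\ \binom m{|K|}^{-1}x^{|K|}\,\E x^{i'}
\ \ge\ \binom m{|K|}^{-1}\min(1,x)^{|K|}\,\E x^{i(F)} .
\]
Sum over $F$. The prefactor is at least $e^{-c_gn-o(n)}$, where $c_g\to0$ as
$g\to\infty$.
\end{proof}

Now suppose that the graphs are $d$-regular. For $x\ge d-1$ we have $U=0$, and
\eqref{closed} is the second line of \eqref{strip}. For $0<x<d-1$, equation
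\eqref{fixed} gives $x+U/v=d-1+O(v)$ as $v\downarrow0$. The numerator of
\eqref{closed} is then asymptotic to $[(d-1)v]^{d-1}$, and the bracket in the
denominator to $v^2[(d-1)^2-x]$. This proves Theorem~\ref{regular}(a) for
$x>0$.

\subsection{The axis $x=0$}

Suppose that $G$ is bridgeless. Then $H=G_\varnothing$ has no loops or
bridges, so $0\le T_{H/e}\le T_H$ in the quadrant for every edge $e$. Along a
hyperbola $q=\text{const}$ with $x,y>0$ and $v\ne0$, equations \eqref{WT} and
\eqref{delcon} give
\[
v\,\frac{\partial}{\partial v}\log T_H
=\sum_e\frac{T_{H/e}}{T_H}-(|V(H)|-1)\ \in\ [-m,m].
\]
Let $y>0$ with $y\ne1$. The hyperbola through $(0,y)$ consists of the points
$(x,y_x)$ with $y_x-1=(y-1)/(1-x)$. Integrating, we obtain for small $x>0$
\[
\bigl|\log T_G(0,y)-\log T_G(x,y_x)\bigr|\ \le\ m\,|\log(1-x)| .
\]
So $t(0,y)$ exists and equals $\lim_{x\downarrow0}t(x,y_x)$. For $0<y<1$ this
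is $\lim_{x\downarrow0}t(x,1)$. The inequalities
$T_G(0,\frac12)\le T_G(0,1)\le T_G(x,1)$ then give the same value at $y=1$.

The expression \eqref{strip} is continuous at $x=0$. So is \eqref{closed}
along a hyperbola with $q<0$: by Lemma~\ref{interval} we have
$U\ge(1-q)^2-1>0$, and \eqref{fixed} forces $U\to y^{d-1}-1$. This completes
the proof of Theorem~\ref{regular}. It also proves Theorem~\ref{main} outside
the region $y>1$, $q>2$.

\section{The case $q\ge1$: arbitrary graphs}\label{sec7}

Fix $q\ge1$ and $v>0$, and let $G$ be any graph of maximum degree at most
$\Delta$. Put $Z_G=\sum_{A\subseteq E}q^{k(A)}v^{|A|}$, so that
\[
T_G(x,y)=(x-1)^{-k(E)}\,v^{-n}\,Z_G .
\]
The number of components is $\sum_u1/|C_u|$, where $C_u$ is the component of
the vertex $u$. Discarding the terms with $|C_u|>R$ changes this sum by at
most $n/R$. Hence $k(E)/n$ converges along every locally convergent sequence,
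and it suffices to study $n^{-1}\log Z_G$.

We shall express $\log Z_G$ as a maximum over sequential sampling rules, and
then make an optimal rule local by passing to its quantiles. Sorting several
configurations of a log-supermodular model is the device behind Ruozzi's Bethe
lower bound \cite{Ruozzi}. Sequential couplings are used for the related four
functions theorem in \cite{GRST}, and entropy along a random ordering appears
in \cite{AP}.

\subsection{Sampling rules}

Give each edge $e$ two labels $s_e$ and $\xi_e$, all independent and uniform
on $[0,1]$. Say that $e'$ is {\em earlier} than $e$ if $s_{e'}<s_e$. A
{\em rule} $p$ assigns to each edge a number $p_e\in[0,1]$ that is a
measurable function of all the $s$-labels and of the $\xi$-labels of the edges
earlier than $e$. It produces the random set $A(p)=\{e:\xi_e<p_e\}$. With
$\cH(p)=-p\log p-(1-p)\log(1-p)$, put
\[
\Psi_G(p)=\E\Bigl[\,\sum_e\bigl(\cH(p_e)+p_e\log v\bigr)+k(A(p))\log q\Bigr].
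\]

\begin{lemma}\label{variational}
$\log Z_G=\max_p\Psi_G(p)$.
\end{lemma}

\begin{proof}
Condition on the $s$-labels, and write $A=A(p)$. By the Gibbs variational
principle, $\log Z_G$ is at least the entropy of $A$ plus
$\E[\,|A|\log v+k(A)\log q\,]$. Equality holds when $A$ has the law
$\mu(A)=q^{k(A)}v^{|A|}/Z_G$. The states of the edges earlier than $e$ are
functions of their $\xi$-labels. By the chain rule, the entropy of $A$ is
therefore at least $\sum_e\E\cH(p_e)$. Both inequalities are equalities when
$p_e$ is the $\mu$-probability that $e\in A$ given the states of the earlier
edges.
\end{proof}

Let $\cN_r(e)$ be the isomorphism class of the labelled subgraph induced by
the vertices within distance $r$ of $e$, with $e$ marked. Let $\cN_r^-(e)$ be
the same object with the $\xi$-labels erased from $e$ and from all later
edges. A rule is {\em $r$-local} if $p_e$ is a fixed measurable function of
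$\cN_r^-(e)$. Such a function, extended arbitrarily to neighbourhoods that do
not occur in $G$, defines a rule on every graph.

\subsection{Local rules are nearly optimal}

\begin{proposition}\label{local}
For every integer $R\ge2$ there is an $R^3$-local rule $p'$ with
\[
\Psi_G(p')\ \ge\ \log Z_G-\frac{n+m}R\,\log q .
\]
\end{proposition}

\begin{proof}
We may assume that $m>0$. Let $p$ be an optimal rule, put $A=A(p)$, and let
$\be$ be a uniformly random edge, independent of the labels. The variables
$z^{(r)}=\Prob(\be\in A\mid\cN_r(\be))$ form a martingale in $r$ with values
in $[0,1]$. Its increments are orthogonal, so some
$r\in\{0,R,2R,\dots,(R^2-1)R\}$ satisfies
\begin{equation}\label{scale}
\E\,\bigl|z^{(r+R)}-z^{(r)}\bigr|\ \le\ 1/R .
\end{equation}
Fix this $r$. For each edge $e$, let $z_e$ be the value of $z^{(r)}$ at the
neighbourhood $\cN_r(e)$.

\medskip\noindent{\em Step 1: the quantile rules.}
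For $\tau\in(0,1)$, let $p^\tau$ be the $\tau$-quantile of the conditional law
of $p_\be$ given $\cN_r^-(\be)$. This is a function of $\cN_r^-$, so it
defines an $r$-local rule. For every bounded measurable $\phi$,
\begin{equation}\label{same}
\int_0^1\E\sum_e\phi(p_e^\tau)\,d\tau=\E\sum_e\phi(p_e).
\end{equation}

Condition on $\be$, on all the $s$-labels, and on the $\xi$-labels of all
edges earlier than $\be$. These data determine $p_\be$ and $\cN_r^-(\be)$. The
erased labels, listed in the order of their $s$-labels, remain independent and
uniform. Hence $p_\be$ has the same conditional law given $\cN_r(\be)$ as
given $\cN_r^-(\be)$. It follows that, almost surely, $z_e$ is the Lebesgue
measure of $\{\tau:p_e^\tau>\xi_e\}$. Since $p_e^\tau$ is nondecreasing in
$\tau$,
\begin{equation}\label{level}
A(p^\tau)=\{e:z_e>1-\tau\}\qquad\text{for almost every }\tau .
\end{equation}

\medskip\noindent{\em Step 2: counting components.}
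We use a local form of the greedy description of a submodular function
\cite{Lov}. List the edges by decreasing $z_e$, breaking ties by $s_e$. Add
them one at a time, and let $F$ be the forest of those that join two different
components. The sets \eqref{level} are initial segments of the list, so
\begin{equation}\label{greedy}
\int_0^1\bigl[n-k(A(p^\tau))\bigr]\,d\tau
=\int_0^1|F\cap A(p^\tau)|\,d\tau=\sum_{e\in F}z_e .
\end{equation}

Call a component {\em large} if it has at least $R$ vertices. Obtain $F'$ from
$F$ by discarding the edges that join two large components. A large component
is formed from two small ones at most $n/R$ times, so $|F\setminus F'|\le n/R$.
An edge belongs to $F'$ exactly when, at the moment it is added, one of its
ends lies in a small component that does not contain the other end. Thus
$\cN_{r+R}(e)$ determines whether $e\in F'$. By \eqref{scale},
\[
\E\,|A\cap F'|\;=\;m\,\E\bigl[\mathbf 1_{\be\in F'}\,z^{(r+R)}\bigr]
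\;\ge\;\E\sum_{e\in F'}z_e-\frac mR
\;\ge\;\E\sum_{e\in F}z_e-\frac{n+m}R .
\]
As $F'$ is a forest, $|A\cap F'|\le n-k(A)$. Together with \eqref{greedy},
this gives
\[
\int_0^1\E\,k(A(p^\tau))\,d\tau\ \ge\ \E\,k(A)-\frac{n+m}R .
\]
Multiply by $\log q\ge0$ and add \eqref{same} with
$\phi(p)=\cH(p)+p\log v$. We obtain
$\int_0^1\Psi_G(p^\tau)\,d\tau\ge\Psi_G(p)-R^{-1}(n+m)\log q$. Take
$p'=p^\tau$ for a suitable $\tau$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{ferro}]
Let $G$ and $G'$ have maximum degree at most $\Delta$, and $n$ and $n'$
vertices respectively. Fix $R\ge2$. Let $\gamma$ be the total variation
distance between the laws of their balls of radius $R^3+R+2$. Take the rule
$p'$ that Proposition~\ref{local} provides for $G$, and use it on both graphs.

In $\Psi$, share the term of each edge equally between its ends, and truncate
the sum $\sum_u1/|C_u|$ at $|C_u|\le R$. Up to an error of at most
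$R^{-1}\log q$, the value $\Psi_G(p')/n$ becomes the average over the vertices
of a function of the ball of radius $R^3+R+2$. The same function serves for
$G'$, and it is bounded by a constant $M=M(q,v,\Delta)$.
Lemma~\ref{variational}, applied to $G'$, therefore gives
\[
\frac{\log Z_{G'}}{n'}\ \ge\ \frac{\Psi_{G'}(p')}{n'}
\ \ge\ \frac{\log Z_G}n-\frac{(\Delta+3)\log q}R-2M\gamma .
\]
The same holds with $G$ and $G'$ interchanged. Along a locally convergent
sequence $\gamma\to0$ for each fixed $R$, so $n^{-1}\log Z_{G_j}$ is a Cauchy
sequence.
\end{proof}

Theorem~\ref{ferro} covers the region $y>1$, $q>2$, and so the proof of
Theorem~\ref{main} is complete.

\end{document}
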